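\documentclass[prd,twocolumn,aps,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\dd}{{\rm d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Lie}{\pounds_{\vec N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Negative mass in metric-affine higher order curvature gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a sharp, non-perturbative version of the ghost no-go result for Ricci-based metric-affine gravity in vacuum. For any four-dimensional Lagrangian that is analytic in the Ricci tensor and starts with the Einstein-Hilbert term, the outcome is decided by its restriction to antisymmetric tensors. If this restriction vanishes, the weakly curved solutions are those of General Relativity up to a redefinition of the metric, even when the projective symmetry is broken. Otherwise the theory has exactly seven degrees of freedom on generic backgrounds, and it has exact solutions with a regular asymptotically flat slice of any negative ADM mass and arbitrarily small affine curvature. This includes theories whose linear spectrum contains only the graviton. Restoring the projective symmetry with the homothetic curvature does not remove the negative masses.
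\end{abstract}

\maketitle

\section{Introduction}

Non-linear curvature terms in a gravitational action usually bring ghosts, and treating the connection as an independent field does not prevent this. The standard testing ground is Ricci-Based Gravity (RBG), whose Lagrangian is a function of the metric and of the Ricci tensor of the connection. When only the symmetric part of the Ricci tensor appears, the action is projectively invariant and describes General Relativity (GR) with modified matter couplings \cite{Afonso}. Beltr\'an Jim\'enez and Delhom \cite{BD1,BD2} showed that the antisymmetric part changes the picture. They mapped RBG to Non-symmetric Gravity Theory (NGT) \cite{Moffat}, whose perturbations were known to be pathological \cite{DDM}, and found a spin-1 ghost in the quadratic action around maximally symmetric backgrounds.

Later work has enlarged the class of actions. Annala and R\"as\"anen \cite{AR} included all the traces of the Riemann tensor, perturbed around Minkowski and cosmological backgrounds, and found ghosts in some projectively invariant theories too. Like \cite{BD1,BD2}, they assume an invertible Legendre transformation. Barker and Marzo \cite{BM} dispensed with that assumption for quadratic actions by computing the linear spectrum around flat space.

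These analyses leave two questions open. The first is which theories are affected. If the antisymmetric Ricci tensor first enters at cubic or higher order, the Legendre transformation is singular at flat space and the linear spectrum shows nothing but the graviton. The second is whether the energy of the full theory is unbounded from below. In gravity the energy is a surface integral fixed by non-linear constraints, and a linear ghost does not settle its range. Scale-invariant quadratic gravity, for instance, has linear modes of negative energy and yet obeys a zero-energy theorem \cite{BHS}. Some non-linear results exist for NGT. Clayton \cite{Clayton} gave its Hamiltonian formulation and confirmed that, without a potential, the antisymmetric sector has five degrees of freedom (dof's). Spherically symmetric NGT data were constructed in \cite{CDL}, and their mass is positive.

In this Letter we answer both questions in vacuum, for every analytic RBG with a GR limit in four dimensions. We assume neither parity invariance nor an invertible Legendre transformation. We first isolate the function that decides whether the theory reduces to GR. When it does not, we show that the NGT frame always exists on a suitable open set of fields, count the dof's there, and solve the constraints with any prescribed negative mass. For the theories with the quadratic term studied in \cite{BD1}, we further show that the Hamiltonian constraint leaves the spatial metric arbitrary. Finally, we extend the negative mass result to a projectively invariant completion of RBG.

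\section{Ricci-based theories in vacuum}\label{sec:RBG}

We use the signature $(-,+,+,+)$ and consider
\beq\label{action}
\cS=\int\dd^4x\sqrt{-g}\,F(g^{\mu\nu},\cR_{\mu\nu}),
\eeq
where $\cR_{\mu\nu}=\cR^\alpha{}_{\mu\alpha\nu}$ and $\cR^\alpha{}_{\beta\mu\nu}=2\partial_{[\mu}\Gamma^\alpha{}_{\nu]\beta}+2\Gamma^\alpha{}_{[\mu|\lambda|}\Gamma^\lambda{}_{\nu]\beta}$ is the curvature of an unconstrained connection. The scalar $F$ may contain the Levi-Civita tensor. We only require it to be real analytic near $\cR_{\mu\nu}=0$, with
\beq
F=g^{\mu\nu}\cR_{\mu\nu}+O(\cR^2).
\eeq
We call a configuration \emph{weak} if at each point the components of $\cR_{\mu\nu}$ in some orthonormal frame are below a small constant determined by $F$. Masses are given in geometric units.

Write $S_{\mu\nu}=\cR_{(\mu\nu)}$ and $A_{\mu\nu}=\cR_{[\mu\nu]}$, and define
\beq\label{f}
f(g,A)=F\big|_{S=0}.
\eeq
Our main result is the following alternative.

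\medskip
\noindent\textbf{(A)} \emph{If $f\equiv0$, the weak solutions are precisely
\[
\Gamma^\alpha{}_{\mu\nu}=\bar\Gamma^\alpha{}_{\mu\nu}(h)+w_\mu\delta^\alpha_\nu,\qquad g=g(h,\dd w).
\]
Here $h$ is a Ricci-flat metric with Levi-Civita connection $\bar\Gamma(h)$, $w$ is any 1-form with small $\dd w$, and $g(h,\dd w)$ is a fixed pointwise function with $g(h,0)=h$.}

\medskip
\noindent\textbf{(B)} \emph{If $f\not\equiv0$, the theory has exactly seven dof's on weak backgrounds whose $A_{\mu\nu}$ lies in an open dense set. Moreover, for every $m<0$ there is a weak analytic solution on a neighbourhood of $\{0\}\times\mathbb R^3$ in $\mathbb R^4$ such that this slice is spacelike, complete and asymptotically flat for $g$, with ADM mass $m$ and zero momentum. At fixed $m$, the components of $\cR^\alpha{}_{\beta\mu\nu}$ on the slice can be made uniformly as small as we wish.}
\medskip

We start by bringing all the theories to a common form. As usual this is done with a Legendre transformation (see e.g. \cite{MFF,Afonso,BD1}). We transform only in $S$ and eliminate the metric at the same time, because this combined operation is never singular. Let $\mathfrak g^{\mu\nu}=\sqrt{-g}g^{\mu\nu}$, introduce a second metric with $\mathfrak h^{\mu\nu}=\sqrt{-h}h^{\mu\nu}$, and set
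\beq
\Phi(\mathfrak g,S;\mathfrak h,A)=\sqrt{-g}\,F(g,S+A)-\mathfrak h^{\mu\nu}S_{\mu\nu}.
\eeq
We have $\Phi=(\mathfrak g-\mathfrak h)^{\mu\nu}S_{\mu\nu}+O(\cR^2)$. At $A=0$ it therefore has the critical point $(\mathfrak g,S)=(\mathfrak h,0)$, with a Hessian of the invertible block form $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$. For small $A$, the implicit function theorem gives a unique nearby critical point $g(h,A)$, $S(h,A)$, which is analytic and, by uniqueness, covariant. Denote the critical value by $\sqrt{-h}L(h,A)$. Differentiating it gives
\beq\label{envelope}
\frac{\partial(\sqrt{-h}L)}{\partial\mathfrak h^{\mu\nu}}=-S_{\mu\nu},\quad
\frac{\partial(\sqrt{-h}L)}{\partial A_{\mu\nu}}=\frac{\partial(\sqrt{-g}F)}{\partial A_{\mu\nu}}.
\eeq

Given a weak configuration, define $\mathfrak h=\partial(\sqrt{-g}F)/\partial S$. This definition and the metric equation of \eqref{action} say exactly that $(g,S)$ is the critical point. By \eqref{envelope}, the field equations of \eqref{action} are then equivalent to $g=g(h,A)$ together with those of
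\beq\label{reduced}
\cS=\int\dd^4x\sqrt{-h}\Big[h^{\mu\nu}\cR_{\mu\nu}+L\big(h,\cR_{[\mu\nu]}\big)\Big].
\eeq

To relate $L$ to $f$, notice that
\beq
\Phi=\sqrt{-g}f(g,A)+S_{\mu\nu}\big[\mathfrak g^{\mu\nu}-\mathfrak h^{\mu\nu}+O(\cR)\big].
\eeq
If $f\equiv0$, the equation $\partial\Phi/\partial\mathfrak g=0$ forces $S=0$, so $L\equiv0$. Then \eqref{reduced} is the Palatini action, whose solutions are those listed in (A). This proves (A).

If $f\not\equiv0$, let $f_r$ be its lowest homogeneous term in $A$. The degree $r\geq2$ is even, since the invariants of a 2-form are generated by two quadratic ones. The critical point equations give $S=O(A^r)$ and $\mathfrak g-\mathfrak h=O(A)$, whence
\beq\label{leading}
L=f_r(h,A)+O(A^{r+1})\not\equiv0.
\eeq

Simple theories realise each possibility. The Eddington-inspired Born-Infeld action \cite{BF} built with the full Ricci tensor has $r=2$. Adding $\det(g^{-1}\cR)$ to the Einstein-Hilbert term gives $r=4$, so this theory is of type (B) although its linearisation is that of GR. Adding ${\rm tr}(g^{-1}\cR)^3$ instead breaks the projective symmetry through a term $SAA$, but gives $f\equiv0$. Breaking the projective symmetry is therefore not enough to produce new vacuum dof's.

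\section{Reaching the Non-Symmetric Gravity frame}\label{sec:NGT}

From now on $f\not\equiv0$, and indices are moved with $h$. We will show that the relation $B^{\mu\nu}=\partial L/\partial A_{\mu\nu}$ can always be inverted on an open set that reaches down to $B=0$. This is what is needed to describe fields that decay at infinity.

In an orthonormal frame, write $e^i=B^{0i}$ and $\beta_i=\frac12\epsilon_{ijk}B^{jk}$, and form the complex vectors
\beq
\bA_i=\tfrac12\epsilon_{ijk}A_{jk}+{\rm i}A_{0i},\qquad \bB=\beta-{\rm i}e.
\eeq
Then $B^{\mu\nu}A_{\mu\nu}=2\,{\rm Re}(\bA\cdot\bB)$. The two invariants of $A$ are the real and imaginary parts of $\zeta^2\equiv\bA\cdot\bA$. Hence $L=\ell(\zeta,\bar\zeta)$ is a real convergent series in $\zeta^2$ and $\bar\zeta^2$, and
\beq\label{planar}
\bB=\frac{\eta}{\zeta}\,\bA,\qquad \eta\equiv\partial_\zeta\ell,\qquad \bB\cdot\bB=\eta^2 .
\eeq
The problem has been reduced to inverting the planar gradient map $\zeta\mapsto\eta$.

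The leading term $\ell_r$ is a binary form of degree $r$. A classical theorem states that such a form has identically vanishing Hessian determinant only if it is the $r$-th power of a linear form \cite{Olver}. If $\ell_r=(c_1\zeta+c_2\bar\zeta)^r$, reality would require $|c_1|=|c_2|\neq0$. The form would then contain $\zeta^{r-1}\bar\zeta$, which is impossible because only even powers occur. Lorentz invariance thus guarantees a point $\zeta_0\neq0$ where the Hessian of $\ell_r$ is invertible.

The gradient map is open near $\zeta_0$, so we can choose this point such that $\eta_0=\partial_\zeta\ell_r(\zeta_0)$ is neither real nor imaginary. Since $r-1$ is odd, a real rescaling of $\zeta_0$ achieves
\beq
\eta_0=\tau-{\rm i},\qquad \tau\in\mathbb R,\quad\tau\neq0 .
\eeq
With $\zeta=sZ$ and $\eta=s^{r-1}Y$, the map becomes $Y=\partial_Z\ell_r(Z)+O(s^2)$. It has a real analytic inverse $Z(s,Y)$ near $(s,Y)=(0,\eta_0)$. Taking $s=|\eta/\eta_0|^{1/(r-1)}$, we obtain the analytic inverse
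\beq\label{inverse}
\bA=sZ(s,Y)\,\bB/\eta
\eeq
on the open set $\Omega$ of 2-forms whose $\eta$ is small, non-zero and in a narrow sector around the direction of $\eta_0$. In particular, the analytic function $\det(\partial^2L/\partial A^2)$ is not identically zero. The map $A\mapsto B$ is therefore locally invertible on an open dense set, which is the one meant in (B).

For any such local inverse we define $V(h,B)=L-B^{\mu\nu}A_{\mu\nu}$, so that $\partial V/\partial B=-A$. The set $\Omega$ contains all fields with $\beta=\tau e$ and small $e\neq0$, for which $\eta=\eta_0|e|$. On these fields \eqref{inverse} gives
\begin{align}
&V=s^r\hat V(s),\qquad s=|e|^{1/(r-1)},\nonumber\\
&|A|\leq Cs,\qquad |\partial A/\partial B|\leq Cs/|e|,\label{bounds}
\end{align}
with $\hat V$ analytic near $s=0$. For $r=2$ the inverse function theorem applies directly at $A=0$, and $V$ is analytic on a full neighbourhood of $B=0$. In all cases \eqref{reduced} becomes the NGT action
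\beq\label{NGT}
\cS=\int\dd^4x\sqrt{-h}\Big[(h^{\mu\nu}+B^{\mu\nu})\cR_{\mu\nu}+V(h,B)\Big].
\eeq

We next eliminate the auxiliary part of the connection, without truncating in $B$. There is a unique splitting
\beq\label{split}
\Gamma^\alpha{}_{\mu\nu}=\bar\Gamma^\alpha{}_{\mu\nu}(h)+w_\mu\delta^\alpha_\nu+X^\alpha{}_{\mu\nu},\quad X^\alpha{}_{\alpha\nu}=0.
\eeq
Let $\nabla$ and $R_{\mu\nu}$ refer to $h$, and let $W_{\mu\nu}=2\partial_{[\mu}w_{\nu]}$. Then
\beq\label{Ricci}
\cR_{\mu\nu}=R_{\mu\nu}+W_{\mu\nu}+\nabla_\alpha X^\alpha{}_{\nu\mu}-X^\alpha{}_{\nu\lambda}X^\lambda{}_{\alpha\mu}.
\eeq
After an integration by parts, $X$ enters \eqref{NGT} through
\beq\label{Xterms}
X^{\alpha\mu\nu}J_{\alpha\mu\nu}-(h^{\mu\nu}+B^{\mu\nu})X^\alpha{}_{\nu\lambda}X^\lambda{}_{\alpha\mu},
\eeq
with $J_{\alpha\mu\nu}=\nabla_\alpha B_{\mu\nu}$. Set $B=0$ in the quadratic term for a moment and let $J$ be arbitrary. With a multiplier $z_\nu$ for the trace condition, the equation for $X$ is $X_{\nu\alpha\mu}+X_{\mu\nu\alpha}=\tilde J_{\alpha\mu\nu}\equiv J_{\alpha\mu\nu}+h_{\alpha\mu}z_\nu$. Its unique solution is
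\begin{align}
X_{\alpha\mu\nu}&=\tfrac12\big(\tilde J_{\nu\alpha\mu}+\tilde J_{\mu\nu\alpha}-\tilde J_{\alpha\mu\nu}\big),\nonumber\\
z_\nu&=\tfrac12\big(J_{\nu\alpha}{}^\alpha+J^\alpha{}_{\nu\alpha}-J^\alpha{}_{\alpha\nu}\big),
\end{align}
and the stationary value is
\beq\label{value}
\tfrac12J^{\alpha\mu\nu}J_{\nu\alpha\mu}-\tfrac14J^{\alpha\mu\nu}J_{\alpha\mu\nu}+\tfrac12z^\nu z_\nu .
\eeq
The quadratic form in \eqref{Xterms} is thus non-degenerate at $B=0$, and by continuity for all small $B$. Integrating $X$ out gives the exact action
\beq\label{second}
\cS=\int\dd^4x\sqrt{-h}\Big[R+\cK+V-2w_\nu\cJ^\nu\Big],
\eeq
where $\cJ^\nu=\nabla_\mu B^{\mu\nu}$. The scalar $\cK$ is a quadratic form in $\nabla B$, built without the Levi-Civita tensor, whose coefficients are analytic near $B=0$. Since $z=-\cJ$, its value with the coefficients taken at $B=0$ is
\beq\label{K0}
\cK_0=\tfrac12\nabla^\alpha B^{\mu\nu}\nabla_\nu B_{\alpha\mu}-\tfrac14\nabla^\alpha B^{\mu\nu}\nabla_\alpha B_{\mu\nu}+\tfrac12\cJ^2 .
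\eeq
We will not need the higher coefficients explicitly.

\section{Counting the modes: Hamiltonian form}\label{sec:Ham}

We now show that \eqref{second} has seven dof's and that its analytic initial data evolve into solutions. The method is the usual $3+1$ treatment of tensor fields with derivative couplings \cite{IN}. Let $N$, $N^i$, $\gamma_{ij}$ and $n^\mu$ be the lapse, shift, spatial metric and unit normal of $h$. Let $D_i$ be the derivative of $\gamma$, and $K_{ij}=(\dot\gamma_{ij}-\Lie\gamma_{ij})/2N$. We decompose
\beq
B^{\mu\nu}=n^\mu e^\nu-e^\mu n^\nu+b^{\mu\nu},\qquad \cE^i=\sqrt\gamma\,e^i,
\eeq
with $e$ and $b^{ij}=\epsilon^{ijk}\beta_k$ spatial and small, and define
\beq
v^{ij}=\frac1N\big(\dot b^{ij}-\Lie b^{ij}+e^jD^iN-e^iD^jN\big).
\eeq
If $\perp$ denotes contraction with $-n_\mu$, the projections of $\nabla B$ are
\begin{align}
\nabla_kB^{ij}&=D_kb^{ij}+K_k{}^ie^j-K_k{}^je^i,\nonumber\\
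\nabla_kB^{\perp j}&=D_ke^j+K_{ki}b^{ij},\nonumber\\
\nabla_nB^{ij}&=v^{ij}+K_k{}^ib^{kj}+K_k{}^jb^{ik},\nonumber\\
\nabla_nB^{\perp j}&=\bar\cJ^j-\nabla_kB^{kj},\label{proj}
\end{align}
where $\bar\cJ$ is the spatial projection of $\cJ$.

The velocity of $e$ appears only in $\bar\cJ$. As $\cK$ is quadratic, we can write $\cK=\cK|_{\bar\cJ=0}+u_\mu\cJ^\mu$, with $u_\mu$ spatial and linear in $\nabla B$. The last term is absorbed by the invertible redefinition $p_\mu=w_\mu-\frac12u_\mu$. Up to total derivatives, the Lagrangian density is then
\begin{align}
&N\sqrt\gamma\big[\Lambda+R^{(3)}+V+b^{ij}G_{ij}\big]\nonumber\\
&+2\cE^i\dot p_i-2N^i\cE^jG_{ij}+2p_0\,\partial_i\cE^i,
\end{align}
where $G_{ij}=2\partial_{[i}p_{j]}$ and $\Lambda=K_{ij}K^{ij}-K^2+\cK|_{\bar\cJ=0}$.

By \eqref{proj}, $\Lambda$ is a quadratic form in $(K,v,De,Db)$ with coefficients analytic in $(e,b)$. By \eqref{K0}, its part quadratic in the velocities at $B=0$ is
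\beq\label{Hessian}
K_{ij}K^{ij}-K^2+\tfrac14v_{ij}v^{ij}.
\eeq
This form is non-degenerate, and remains so for small $B$. We can therefore trade $(K,v)$ for the momenta $\pi^{ij}=\frac12\sqrt\gamma\,\partial\Lambda/\partial K_{ij}$ and $P_{ij}=\sqrt\gamma\,\partial\Lambda/\partial v^{ij}$. The Legendre transform $\cT$ of $\Lambda$ is a quadratic form in $(\pi/\sqrt\gamma,P/\sqrt\gamma,De,Db)$, again with analytic coefficients. The action becomes
\begin{align}
\cS=\int\dd^4x\Big[&\pi^{ij}\dot\gamma_{ij}+P_{ij}\dot b^{ij}+2\cE^i\dot p_i\nonumber\\
&-N\cH-N^i\cH_i+2p_0\,\partial_i\cE^i\Big],\label{canonical}
\end{align}
with
\begin{align}
\cH&=\sqrt\gamma\big[\cT-R^{(3)}-V-b^{ij}G_{ij}\big]+2D^i(P_{ij}e^j),\label{H}\\
N^i\cH_i&\simeq\pi^{ij}\Lie\gamma_{ij}+P_{ij}\Lie b^{ij}+2N^i\cE^jG_{ij}.\label{Hi}
\end{align}
Here $\simeq$ means equality up to a divergence. The projective mode enters $\cH$ only through the linear term $b^{ij}G_{ij}$, to all orders in $B$ and for any potential.\footnote{This term is also present in the first order treatment of NGT \cite{Clayton}. For $V=-\frac14M^2B_{\mu\nu}B^{\mu\nu}$, completing the square in $b$ leaves $-G_{ij}G^{ij}/M^2$, the magnetic energy of the ghost of \cite{BD1}.}

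The constraints are $\cH=\cH_i=\partial_i\cE^i=0$. To see that there are no others, suppose that Hamilton's equations hold with arbitrary multipliers. Varying $p_j$ gives $\dot\cE^j=-\partial_i(\sqrt{-h}B^{ij})$, so $\partial_i\cE^i$ is constant in time. When it vanishes, invariance of \eqref{second} under a compactly supported diffeomorphism $\xi^\perp n+\vec\xi$ reduces to $\int(\cH\,\delta N+\cH_i\,\delta N^i)=0$, where
\begin{align}
\delta N&=\dot\xi^\perp+\xi^i\partial_iN-N^i\partial_i\xi^\perp,\nonumber\\
\delta N^i&=\dot\xi^i+[\vec\xi,\vec N]^i+\xi^\perp D^iN-ND^i\xi^\perp .
\end{align}
Since $\xi$ is arbitrary, we get the same propagation equations as in GR,
\begin{align}
(\partial_t-\Lie)\cH&=N\partial_i\cH^i+2\cH^i\partial_iN,\nonumber\\
(\partial_t-\Lie)\cH_i&=\cH\,\partial_iN.\label{propagation}
\end{align}
The five constraints are preserved for all multipliers and are therefore first class. There are $12+6+6=24$ canonical variables, which leaves $(24-2\times5)/2=7$ dof's. This extends the count of \cite{Clayton} to every potential. It confirms the five additional modes identified in \cite{BD1}, and it shows that the further Ostrogradski modes suggested there from the truncated action are absent in the full theory.

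To evolve the data, choose $N=1$ and $N^i=p_0=0$. With $\mathsf x=(\gamma,b,\cE)$ and $\mathsf p=(\pi,P,p)$, Hamilton's equations take the form
\beq\label{CK}
\dot{\mathsf x}=\mathsf f(\mathsf x,\partial\mathsf x,\mathsf p),\qquad
\dot{\mathsf p}=\mathsf g(\mathsf x,\partial\mathsf x,\partial^2\mathsf x,\mathsf p,\partial\mathsf p),
\eeq
where $\partial$ is a spatial derivative. The functions $\mathsf f$ and $\mathsf g$ are analytic when $B$ is small and in the domain of $V$. Adding $\partial\mathsf x$ to the unknowns makes the system first order. The Cauchy-Kovalevskaya theorem then gives, for analytic data, a unique analytic solution near each point of the slice, and uniqueness glues these into a solution near the whole slice. In this gauge \eqref{propagation} reads $\dot\cH_i=0$ and $\dot\cH=\partial_i\cH^i$, so the constraints continue to hold. Undoing the transformations of Secs.~\ref{sec:RBG} and \ref{sec:NGT}, we conclude that analytic solutions of the constraints with small $B$ and $A(B)$ generate exact solutions of \eqref{action}.

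\section{Weighing the ghost: Negative mass solutions}\label{sec:mass}

We can now complete the proof of (B). The linear term in \eqref{H} can have either sign, but to exploit it we must also satisfy the other constraints and keep $B$ inside $\Omega$ everywhere. All of this is achieved by aligning $e$, $\beta$ and the curl of $p$ with one divergence-free vector field that has no zeros.

On $\mathbb R^3$ let $\psi=\exp(-|y|^2)(-y_2,y_1,\frac12)$ and let $\omega$ be its curl,
\beq
\omega=\exp(-|y|^2)\big(2y_1y_3-y_2,\;2y_2y_3+y_1,\;2-2\varrho\big),
\eeq
with $\varrho=y_1^2+y_2^2$. This field never vanishes, because
\beq\label{nozero}
\exp(2|y|^2)\,|\omega|^2=\varrho(1+4y_3^2)+4(1-\varrho)^2\geq\tfrac{15}{16}.
\eeq
For constants $\lambda>0$, $a>0$ and $q$, we put $y=x/\lambda$ and take the data
\begin{align}
&\gamma_{ij}=\phi^4\delta_{ij},\qquad \pi^{ij}=0,\qquad P_{ij}=0,\nonumber\\
&\cE^i=a\,\omega^i(y),\qquad \beta=\tau e,\qquad p_i=q\,\psi_i(y).\label{data}
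\end{align}
The Gauss constraint holds because $\omega$ is a curl. The momentum constraint \eqref{Hi} holds because $\cE$ is parallel to the curl of $p$. Since $|e|=a\phi^{-4}|\omega|\neq0$, the 2-form lies in $\Omega$ for small $a$.

Only the Hamiltonian constraint remains, and we solve it for $\phi$ as in Lichnerowicz's conformal method. We have $R^{(3)}=-8\lambda^{-2}\phi^{-5}\Delta\phi$, where $\Delta$ is the flat Laplacian in $y$, and $b^{ij}G_{ij}=2\tau aq\lambda^{-1}\phi^{-8}|\omega|^2$. Thus $\cH=0$ becomes
\beq\label{Lich}
\Delta\phi=\sigma\equiv\tfrac14\tau aq\lambda\,\phi^{-3}|\omega|^2+\tfrac18\lambda^2\phi^5(V-\cT).
\eeq
The source $\sigma$ is an analytic function of $(y,\phi,\partial_y\phi)$. We choose
\beq\label{scaling}
\lambda=\frac\kappa\varepsilon,\qquad a=\varepsilon^{3-1/r},\qquad q=\frac{4\varepsilon}{\tau a\lambda},
\eeq
with $\varepsilon>0$ small and $\kappa$ in a fixed compact interval of positive numbers. The estimates below are uniform in $\kappa$.

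Consider the ball $\|\phi-1\|_{C^1}\leq\frac12$, with derivatives taken in $y$. At zero momenta $\cT$ is quadratic in $(De,Db)$, so $\lambda^2\cT=O(a^2)$. By \eqref{bounds}, $\lambda^2V=O(\lambda^2a^{r/(r-1)})=O(\varepsilon^{1+2/(r-1)})$. Both terms inherit the Gaussian decay of $\omega$, and $a^2\leq\varepsilon^5$. Hence
\beq\label{estimate}
\big|\sigma-\varepsilon\phi^{-3}|\omega|^2\big|\leq C\varepsilon^{1+\frac2{r-1}}\exp(-|y|^2/2),
\eeq
and the derivatives of this difference with respect to $\phi$ and $\partial_y\phi$ obey the same bound. Since $|y|^{-1}$ and $|y|^{-2}$ have bounded convolutions with a Gaussian, the map
\beq
\phi\mapsto1-\frac1{4\pi}\int\frac{\sigma\big(y',\phi(y'),\partial\phi(y')\big)}{|y-y'|}\,\dd^3y'
\eeq
sends the ball to functions within $O(\varepsilon)$ of $1$ and has Lipschitz constant $O(\varepsilon)$. For small $\varepsilon$ it is a contraction.

Its fixed point $\phi=1+O(\varepsilon)$ solves \eqref{Lich} exactly and depends continuously on $\kappa$. Interior elliptic estimates give uniform $C^{1,\alpha}$ and then $C^{2,\alpha}$ bounds. Solutions of analytic elliptic equations with this regularity are analytic \cite{Morrey}. The data \eqref{data} therefore generate a solution of the field equations by Sec.~\ref{sec:Ham}.

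The metric $\gamma$ is complete, and $\phi=1+m/(2|x|)+O(|x|^{-2})$ with
\beq\label{mass}
m=-\frac\lambda{2\pi}\int\sigma\,\dd^3y=-\frac\kappa{2\pi}\left[\int|\omega|^2\dd^3y+o(1)\right]
\eeq
as $\varepsilon\to0$. Given a negative number, choose the interval of $\kappa$ so that the leading term in \eqref{mass} takes values on both sides of it. By continuity in $\kappa$, that number is attained exactly for every sufficiently small $\varepsilon$.

We must check that $m$ is also the mass of the original metric $g$. At zero momenta, $K$, $v$ and $\dot\cE$ are linear in $(De,Db)$. The extrinsic curvature and all first derivatives of $B$ on the slice are thus bounded by a polynomial times $\exp(-|y|^2)$. By \eqref{nozero}, their ratio to $|e|$ grows at most polynomially. The bounds \eqref{bounds} then show that $A$ and its first derivatives decay faster than any power, and so do $g-h=O(A)$ and its first derivatives. Both metrics have mass $m$ and zero ADM momentum. As $g-h$ is also uniformly small, the slice is spacelike and complete for $g$.

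Finally, we estimate the curvature. By \eqref{split}, $\cR^\alpha{}_{\beta\mu\nu}$ is a polynomial without constant term in $\partial_{[\mu}p_{\nu]}$ and in the first and second derivatives of $(\gamma,b,\cE)$, with bounded coefficients. On the slice, Hamilton's equations turn it into a polynomial of the same kind in the first and second spatial derivatives of these fields and in $G_{ij}$, $V$ and $A=-\partial V/\partial B$. The spatial derivatives are $O(1/\lambda)$, while $V$ and $A$ tend to zero with $a$. The exponent in \eqref{scaling} was chosen so that also
\beq
G_{ij}=O(q/\lambda)=O(\varepsilon^{1/r}).
\eeq
The curvature therefore tends uniformly to zero as $\varepsilon\to0$ at fixed $m$. This completes the proof of (B).

\section{Arbitrary spatial geometries}\label{sec:contact}

For $r=2$, the case in which the ghost is visible at the linear level, more can be said. Recall that a contact form on a 3-manifold is a 1-form $\beta$ such that $\beta\wedge\dd\beta$ has no zeros. An example on $\mathbb R^3$ is $\dd x^3+x^1\dd x^2$. Every closed orientable 3-manifold has one \cite{Martinet}, and it can be taken analytic because the condition is open in the $C^1$ topology. We will show that \emph{if $r=2$, every analytic Riemannian metric on $\mathbb R^3$ or on a closed orientable 3-manifold is induced by $h$ on a totally geodesic slice of a weak vacuum solution.}

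Let $\gamma$ be the metric and $\beta$ an analytic contact form. Multiplying $\beta$ by a positive function preserves the contact condition, so we can make $|\beta|$ a small constant. Take $b^{ij}=\epsilon^{ijk}\beta_k$ and $\cE=\pi=P=0$, which is allowed because $V$ is now analytic around $B=0$. The Gauss and momentum constraints hold for every $p$. The Hamiltonian constraint is an underdetermined linear equation for $p$, and such equations can often be solved without integration \cite{Gromov}. Here we set $p=\chi\beta$. The derivative of $\chi$ drops out of $b^{ij}G_{ij}=2\chi\,\epsilon^{ijk}\beta_i\partial_j\beta_k$, so that $\cH=0$ is solved by
\beq
\chi=\frac{\cT-V-R^{(3)}}{2\,\epsilon^{ijk}\beta_i\partial_j\beta_k}.
\eeq
These data are analytic and evolve by Sec.~\ref{sec:Ham}. Reversing $n^\mu$ changes the signs of $(K,v,e)$ and leaves $\Lambda$ invariant. For $e=0$ there are thus no terms in $\Lambda$ linear in the velocities, and vanishing momenta imply $K_{ij}=0$, as claimed. The metric $g$ differs from $h$ by $O(|\beta|)$, which is as small as we like.

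In GR a totally geodesic slice has $R^{(3)}=0$ in vacuum and $R^{(3)}\geq0$ for non-negative energy density, which is the input of the positive mass theorem \cite{SY}. Here the projective mode can supply any scalar curvature.

\section{Restoring the projective symmetry}\label{sec:proj}

One may try to remove the linear term in \eqref{H} with the homothetic curvature $\cQ_{\mu\nu}=\cR^\alpha{}_{\alpha\mu\nu}$, by considering
\beq\label{completion}
F\big(g^{\mu\nu},\cR_{\mu\nu}+c\,\cQ_{\mu\nu}\big).
\eeq
For $c=-\frac14$ this is projectively invariant, and its non-degenerate version has a perturbative ghost \cite{AR}. We will show that the same function $f$ decides the outcome for every $c$.

The steps leading to \eqref{NGT} are algebraic and carry over, so $f\equiv0$ again gives the Palatini action. Let $f\not\equiv0$. In the splitting \eqref{split} we have $\cQ_{\mu\nu}=4W_{\mu\nu}+2\partial_{[\mu}t_{\nu]}$, where $t_\mu=X^\alpha{}_{\mu\alpha}$. If $c\neq-\frac14$, using $(1+4c)w+ct$ in place of $w$ returns us to \eqref{Ricci}, and (B) holds unchanged.

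For $c=-\frac14$ the field $w$ drops out and we set it to zero. The source in \eqref{Xterms} becomes $J_{\alpha\mu\nu}=\nabla_\alpha B_{\mu\nu}+\frac12h_{\alpha\nu}\cJ_\mu$, for which $z=0$. Formula \eqref{value} then gives \eqref{K0} with $\frac38\cJ^2$ in place of $\frac12\cJ^2$. There is no longer a multiplier for $\cJ$, so $\bar\cJ$ must be treated as a velocity. The form \eqref{Hessian} is replaced by
\beq
K_{ij}K^{ij}-K^2+\tfrac14v_{ij}v^{ij}-\tfrac58\bar\cJ_i\bar\cJ^i,
\eeq
which is again non-degenerate. We now define $-2p_i=\partial\cK/\partial\bar\cJ^i$ and use
\beq
N\sqrt\gamma\,\bar\cJ^j=\dot\cE^j+\partial_i\big(\sqrt{-h}B^{ij}\big)-N^j\partial_i\cE^i .
\eeq
The Legendre transformation gives \eqref{canonical}--\eqref{Hi} with two changes. The multiplier $p_0$ is replaced by $N^ip_i$, so the Gauss constraint is lost and its term joins the momentum constraint. The quadratic form $\cT$ depends on $p_i$ as well, and at $B=0$ its term quadratic in $p$ is $-\frac85p_ip^i$. The arguments leading to \eqref{propagation} and \eqref{CK} are unaffected. There are now four first class constraints and $(24-2\times4)/2=8$ dof's.

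The data \eqref{data} still solve the momentum constraint, since $\partial_i\cE^i=0$. We keep $\lambda$ and $a$ as in \eqref{scaling}, but choose $q=\sqrt{5\varepsilon}/\lambda$. The term $-\frac85p_ip^i$ contributes $\varepsilon\phi|\psi|^2$ to $\sigma$. The other terms that contain $p$ are $O(a\sqrt\varepsilon)=O(\varepsilon^3)$ and have Gaussian decay. Thus \eqref{estimate} holds with $\phi|\psi|^2$ in place of $\phi^{-3}|\omega|^2$, and the same contraction yields
\beq
m=-\frac\kappa{2\pi}\left[\int|\psi|^2\dd^3y+o(1)\right].
\eeq
The decay and curvature estimates also hold, because $p$ and its spatial derivatives tend to zero with $\varepsilon$ and $|\psi|/|\omega|$ grows at most linearly. Statement (B) is therefore true for the projectively invariant theory, with eight dof's instead of seven.

\section{Discussion}

We have found a necessary and sufficient condition for an analytic RBG to reduce to GR in vacuum: its Lagrangian must vanish on antisymmetric Ricci tensors. Every other theory in the class has five additional dof's on generic weak backgrounds, and its ADM mass takes all negative values. The ghost of \cite{BD1} is thus not removed by non-linear interactions, and postponing the dependence on $\cR_{[\mu\nu]}$ to a higher order in $f$ only hides it from the linear spectrum. Since the solutions have arbitrarily small affine curvature, no change of $F$ at large curvature can restore a lower bound on the energy. Nor can any matter sector that admits a state with vanishing stress-energy and hypermomentum on these geometries.

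The dividing line is not the projective symmetry itself. The cubic example of Sec.~\ref{sec:RBG} breaks it and has no new vacuum dynamics, while the theories \eqref{completion} with $c=-\frac14$ and $f\not\equiv0$ respect it and have unbounded energy. Theories built from $\cR_{(\mu\nu)}$ alone escape because they have $f\equiv0$.

Our results have definite limits. Statement (A) concerns the vacuum only. Matter coupled to $g(h,\dd w)$ feels the projective mode, so we do not claim that those theories are viable. The solutions in (B) are global in space but local in time, and we have not determined their late time behaviour. We have taken the field equations as exact, rather than as a truncated effective expansion. Finally, constrained connections, the co-Ricci tensor and a dependence on $\cQ_{\mu\nu}$ more general than \eqref{completion} are not covered. Whether a similarly sharp criterion exists for those theories remains open.

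\begin{thebibliography}{99}

\bibitem{Afonso}
V.~I.~Afonso, C.~Bejarano, J.~Beltr\'an Jim\'enez, G.~J.~Olmo and E.~Orazi,
Class.\ Quant.\ Grav.\ \textbf{34}, 235003 (2017).

\bibitem{BD1}
J.~Beltr\'an Jim\'enez and A.~Delhom, \emph{Ghosts in metric-affine higher order curvature gravity},
Eur.\ Phys.\ J.\ C \textbf{79}, 656 (2019).

\bibitem{BD2}
J.~Beltr\'an Jim\'enez and A.~Delhom,
Eur.\ Phys.\ J.\ C \textbf{80}, 585 (2020), arXiv:2004.11357.

\bibitem{Moffat}
J.~W.~Moffat, Phys.\ Rev.\ D \textbf{19}, 3554 (1979).

\bibitem{DDM}
T.~Damour, S.~Deser and J.~McCarthy, Phys.\ Rev.\ D \textbf{47}, 1541 (1993).

\bibitem{AR}
J.~Annala and S.~R\"as\"anen, \emph{Stability of non-degenerate Ricci-type Palatini theories}, arXiv:2212.09820.

\bibitem{BM}
W.~Barker and C.~Marzo, \emph{Particle spectra of general Ricci-type Palatini or metric-affine theories}, arXiv:2402.07641.

\bibitem{BHS}
D.~G.~Boulware, G.~T.~Horowitz and A.~Strominger, Phys.\ Rev.\ Lett.\ \textbf{50}, 1726 (1983).

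\bibitem{Clayton}
M.~A.~Clayton, \emph{A Hamiltonian formulation of nonsymmetric gravitational theories}, arXiv:gr-qc/9509028.

\bibitem{CDL}
M.~A.~Clayton, L.~Demopoulos and J.~L\'egar\'e, \emph{The initial-value problem of spherically symmetric Wyman sector nonsymmetric gravitational theory}, arXiv:gr-qc/9703053.

\bibitem{MFF}
G.~Magnano, M.~Ferraris and M.~Francaviglia, Gen.\ Rel.\ Grav.\ \textbf{19}, 465 (1987).

\bibitem{BF}
M.~Ba\~nados and P.~G.~Ferreira, Phys.\ Rev.\ Lett.\ \textbf{105}, 011101 (2010).

\bibitem{Olver}
P.~J.~Olver, \emph{Classical Invariant Theory} (Cambridge University Press, 1999), Chap.~2.

\bibitem{IN}
J.~A.~Isenberg and J.~M.~Nester, Annals Phys.\ \textbf{107}, 56 (1977).

\bibitem{Morrey}
C.~B.~Morrey, Amer.\ J.\ Math.\ \textbf{80}, 198 (1958).

\bibitem{Martinet}
J.~Martinet, \emph{Formes de contact sur les vari\'et\'es de dimension 3}, Lecture Notes in Math.\ \textbf{209}, 142 (1971).

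\bibitem{Gromov}
M.~Gromov, \emph{Partial Differential Relations} (Springer, 1986).

\bibitem{SY}
R.~Schoen and S.-T.~Yau, Commun.\ Math.\ Phys.\ \textbf{65}, 45 (1979).

\end{thebibliography}

\end{document}
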